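\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\k{{\mathfrak k}}
\def\p{{\mathfrak p}}
\def\a{{\mathfrak a}}
\def\m{{\mathfrak m}}
\def\s{{\mathfrak s}}
\def\sl{{\mathfrak{sl}}}
\def\Wh{{\mathcal W}}
\def\Vm{{\mathbb V}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\newcommand{\mm}[4]{\left(\begin{smallmatrix} #1 & #2\\ #3 & #4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
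\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The Fourier expansion of quaternionic modular forms via Cauchy--Riemann equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a quaternionic adjoint group of exceptional or orthogonal type. Pollack determined the generalized Whittaker functions that govern the Fourier expansion of modular forms on $G$ along the Heisenberg parabolic. We give a short proof of his theorem, for every weight and every character, by identifying the Schmid equation with a chain of Cauchy--Riemann equations on the cone over the tube domain of the Levi subgroup.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The aim of this paper is to give a short proof of the main theorem of \cite{pollack}, which describes the Fourier expansion of quaternionic modular forms.

\subsection{Modular forms on quaternionic groups}
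Let $J$ be a real cubic norm structure whose trace pairing is positive definite, and let $G$ be the connected adjoint Lie group attached to $J$. As $J$ varies one obtains the quaternionic forms of $G_2,F_4,E_6,E_7,E_8$ and the groups isogenous to $\mathrm{SO}(m,4)$, $m\geq 3$. A maximal compact subgroup $K$ of $G$ has a distinguished factor $\SU(2)$, through which it acts on $\Vm_n=\Sym^{2n}(\C^2)$. Building on Gross--Wallach \cite{GW} and Gan--Gross--Savin \cite{GGS}, Pollack defines modular forms of weight $n$ as $\Vm_n$-valued automorphic forms killed by a first-order operator $\cD_n$, the Schmid operator. (We identify $\Vm_n$ with its dual.)

Fix an integer $n\geq1$ and a unitary\footnote{A non-unitary character grows exponentially along $N$, so it admits no nonzero equivariant function of moderate growth.} character $\chi$ of the unipotent radical $N$ of the Heisenberg parabolic. Call a smooth function $F:G\to\Vm_n$ \emph{equivariant} if
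\[F(n_0gk)=\chi(n_0)\,k^{-1}\cdot F(g)\qquad(n_0\in N,\ g\in G,\ k\in K).\]
A \emph{generalized Whittaker function} is an equivariant function killed by $\cD_n$. The Fourier coefficients of a modular form along $N$ are such functions, and they have moderate growth.

Wallach \cite{wallach} proved multiplicity at most one in the case of discrete series and generic $\chi$. Pollack \cite{pollack} found all generalized Whittaker functions of moderate growth, for all $n$ and $\chi$, by writing out $\cD_n$ in coordinates. That computation was redone for $G_2$ in \cite{pollackG2}, carried over to half-integral weight in \cite{LP}, and adapted to $\mathrm U(2,m)$ in \cite{HMY}. Its equations are also the starting point of Narita \cite{narita}, who relaxes the growth condition. We know of no earlier proof of the full theorem by another method.

\subsection{The main results}
We use the following notation; the definitions are in sections \ref{sec:groups} and \ref{sec:cartan}. The abelianization of $N$ is the symplectic space $W=\R\oplus J\oplus J\oplus\R$. The identity component $H^0$ of the Levi subgroup acts on $W$ with similitude $\nu$, and on the tube domain $\cH_J$ with factor of automorphy $j$. Put
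\[w_0(a,b,c,d)=(a,-b,c,-d),\qquad H^\pm=H^0\sqcup H^0w_0,\qquad r_0(Z)=(1,-Z,Z^\#,-N_J(Z)).\]
The group $H^\pm$ acts on $\cH_J^\pm=\cH_J\sqcup\cH_J^-$, where $\cH_J^-$ is the complex conjugate of $\cH_J$. Write $\chi(w)=e^{i\langle\omega,w\rangle}$ with $\omega=-(a,b,c,d)\in W$, and set
\[p_\chi(Z)=\langle\omega,r_0(Z)\rangle=aN_J(Z)+(b,Z^\#)+(c,Z)+d.\]
The components of a $\Vm_n$-valued function are defined by
\[F=\sum_{-n\leq v\leq n}F_v\,\frac{x^{n+v}y^{n-v}}{(n+v)!\,(n-v)!}.\]

\begin{theorem}[Pollack {\cite[Theorem 1.2.1]{pollack}}]\label{thm:main}
Let $\Wh$ be a generalized Whittaker function of moderate growth.
\begin{enumerate}
\item Let $\chi$ be nontrivial.
\begin{enumerate}
\item If $p_\chi$ has a zero in $\cH_J$, then $\Wh=0$.
\item If $p_\chi$ has no zero in $\cH_J$, there is a constant $C$ such that, for all $v$ and all $g\in H^\pm$, with $Z=g\cdot i$,
\[\Wh_v(g)=C\,\nu(g)^n|\nu(g)|\left(\frac{|j(g,i)p_\chi(Z)|}{j(g,i)p_\chi(Z)}\right)^{v}K_v\bigl(|j(g,i)p_\chi(Z)|\bigr).\]
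\end{enumerate}
\item Let $\chi$ be trivial. There are $\beta\in\C$ and $\Phi:H^\pm\to\C$ such that, on $H^\pm$,
\[\Wh(g)=\nu(g)^n|\nu(g)|\left(\Phi(g)\frac{x^{2n}}{(2n)!}+\beta\frac{x^ny^n}{n!\,n!}+\Phi(gw_0)\frac{y^{2n}}{(2n)!}\right).\]
The function $j(g,i)^n\Phi(g)$ depends only on $g\cdot i\in\cH_J^\pm$. It is holomorphic on $\cH_J$ and antiholomorphic on $\cH_J^-$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:conv}
We make two conventions explicit. A function $\psi$ on $\cH_J^-$ is called antiholomorphic if $Z\mapsto\psi(\overline Z)$ is antiholomorphic on $\cH_J$; this is the property established in the proof of \cite[Proposition 11.1.1]{pollack}. Our $w_0$ is the element with the properties used in \cite[sections 1.2 and 9]{pollack}: it is an involution of similitude $-1$ that interchanges the vectors $e_\ell,f_\ell$ defined below.
\end{remark}

We deduce the theorem from a description of the Schmid equation on the complex manifold
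\[\cC=\{\lambda r_0(Z):\lambda\in\C^\times,\ Z\in\cH_J\}\subset W_\C.\]
The character enters only through the holomorphic function $\alpha(\xi)=\langle\omega,\xi\rangle$ on $\cC$.

\begin{theorem}\label{thm:CR}
Let $F$ be equivariant. There are smooth functions $\phi_{-n},\dots,\phi_n$ on $\cC$ such that
\begin{equation}\label{eq:phi}
F_v(g)=\nu(g)^{n+1}\phi_v(g\,r_0(i))\quad(g\in H^0),\qquad \phi_v(t\xi)=t^{-v}\phi_v(\xi)\quad(|t|=1).
\end{equation}
One has $\cD_nF=0$ if and only if
\begin{equation}\label{eq:CR}
2\,\overline\partial\phi_v=-\phi_{v-1}\,d\overline\alpha\quad(-n<v\leq n),\qquad
2\,\partial\phi_v=-\phi_{v+1}\,d\alpha\quad(-n\leq v<n).
\end{equation}
\end{theorem}

These equations are solved almost by inspection. If $\chi$ is trivial, they say that $\phi_n$ is holomorphic, $\phi_{-n}$ is antiholomorphic, and the other $\phi_v$ are constant. If $\chi$ is nontrivial, they force $\phi_0$ to be a radial function of the single complex variable $\alpha$, equal to its own Laplacian.

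Two observations make the proof of Theorem \ref{thm:CR} short. First, the Lie algebra is $\Z/2$-graded, with even part $\sl_2\oplus\h$, where $\h$ is the derived algebra of the Levi. The root vectors of the distinguished $\SU(2)$ are odd, so it is enough to test the Schmid equation on even vectors. Second, bracketing such a root vector with $X\in\h$ simply applies $X$ to $r_0(\pm i)$. The resulting coefficient is therefore a derivative of $\alpha$ or $\overline\alpha$, and it never has to be evaluated.

As a result we do without the $\Z/3$-graded model, the exceptional Cayley transform, the bases of $\k$ and $\p$ with their bracket tables, the term-by-term contraction of $\cD_n$, and the calculus in Jordan coordinates, which occupy much of \cite[sections 4--8]{pollack}.

\subsubsection{Ideas taken from earlier work}
We keep Pollack's normalizations. We also follow him in removing the factor $\nu^{n+1}$, in using growth along the center to select $K_0$, in deducing (1a) from the singularity of the Bessel function, and in the use of $w_0$. Describing $\k$ and $\p$ by the grading of a long root is due to Wolf \cite{wolf}; see also \cite{GW}. The cone $\cC$ and the function $\alpha$ are familiar in special K\"ahler geometry, where $\alpha$ is the central charge. In that setting Neitzke, Pioline and Vandoren \cite{NPV} construct Heisenberg-equivariant solutions of related field equations by a Penrose transform. We do not use that transform.

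\subsection{Outline of paper}
Section \ref{sec:groups} recalls the classical constructions needed to state the theorem. Beyond these we use only elementary Lie theory, complex analysis, and standard properties of Bessel functions. Section \ref{sec:cartan} describes the Cartan decomposition and the Schmid operator. Section \ref{sec:diffeq} proves Theorem \ref{thm:CR}, section \ref{sec:solve} solves \eqref{eq:CR}, and section \ref{sec:final} deduces Theorem \ref{thm:main}.

\section{Cubic norm structures and associated groups}\label{sec:groups}
The constructions in this section go back to Freudenthal, Koecher and Tits; see \cite{jacobson,koecher,YA,FK}. They are normalized as in \cite{pollack}.

\subsection{The Freudenthal construction}
Write $N_J$, $\#$, $1$ and $(\,,\,)$ for the norm, adjoint, unit and trace pairing of $J$. Put $X\times Y=(X+Y)^\#-X^\#-Y^\#$ and $\tr X=(1,X)$. Then
\begin{equation}\label{eq:unit}
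N_J(1)=1,\qquad 1^\#=1,\qquad \tr 1=3,\qquad 1\times X=(\tr X)1-X.
\end{equation}
The space $W$ carries the forms
\begin{align*}
\langle(a,b,c,d),(a',b',c',d')\rangle&=ad'-(b,c')+(c,b')-da',\\
q(a,b,c,d)&=(ad-(b,c))^2+4aN_J(c)+4dN_J(b)-4(b^\#,c^\#).
\end{align*}
Let $H$ be the group of $g\in\GL(W)$ that multiply these forms by $\nu(g)$ and $\nu(g)^2$, for some $\nu(g)\in\R^\times$. It contains $w_0$, with $\nu(w_0)=-1$, and $J_W:(a,b,c,d)\mapsto(d,-c,b,-a)$, with $\nu(J_W)=1$. Let $H^0$ be its identity component and $\h$ the Lie algebra of $\ker\nu$. The Koecher--Tits decomposition is
\begin{equation}\label{eq:KT}
\h=n_L(J)\oplus\m\oplus n_L^\vee(J),
\end{equation}
where $\m$ preserves each of the four summands of $W$, and
\[n_L(X)(a,b,c,d)=(0,aX,b\times X,(c,X)),\qquad n_L^\vee(X)(a,b,c,d)=((b,X),c\times X,dX,0).\]

\subsection{The Hermitian symmetric space}
Let $\cH_J=\{X+iY: X,Y\in J,\ Y>0\}$, with base point $i=i1$. The group $H^0$ acts transitively on $\cH_J$. The action and the factor $j(g,Z)\in\C^\times$ are defined by
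\begin{equation}\label{eq:j}
g\,r_0(Z)=j(g,Z)\,r_0(g\cdot Z).
\end{equation}
This is the usual action on a tube domain \cite[Chapter X]{FK}: $\exp n_L(J)$ gives the translations, $\exp\m$ gives linear automorphisms of the positive cone, and $J_W$ gives $Z\mapsto-Z^{-1}$. Since $w_0r_0(Z)=r_0(-Z)$, formula \eqref{eq:j} extends to $H^\pm$ and $\cH_J^\pm$.

\subsection{The group $G$}
Let $V_2=\R^2$, with standard basis $e,f$ and symplectic form $\langle e,f\rangle=1$. Put
\[\epsilon=\mm100{-1},\qquad e_0=\mm0100,\qquad f_0=\mm0010,\qquad J_2=\mm01{-1}0.\]
The simple Lie algebra attached to $J$ is
\[\g=(\sl_2\oplus\h)\oplus(V_2\otimes W).\]
This is a $\Z/2$-grading, and we call the two parts \emph{even} and \emph{odd}. The even part acts on the odd part in the natural way, and
\[[s\otimes w,s'\otimes w']=\tfrac12\langle w,w'\rangle\,ss'+\tfrac12\langle s,s'\rangle\,\Psi_{w,w'}.\]
Here $ss'\in\sl_2$ is the map $t\mapsto\langle s',t\rangle s+\langle s,t\rangle s'$, and $\Psi_{w,w'}\in\h$ is determined by
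\begin{equation}\label{eq:Psi}
\langle\xi,\Psi_{w,w'}\xi\rangle=\partial_w\partial_{w'}q(\xi)-2\langle w,\xi\rangle\langle w',\xi\rangle\qquad(\xi\in W).
\end{equation}

Let $G$ be the identity component of the Lie group $\Aut(\g)$. The Cartan involution $\Theta$ is the natural action of the pair $(J_2,J_W)$. Its centralizer in $G$ is $K$, and its $+1$ and $-1$ eigenspaces in $\g_\C$ are $\k$ and $\p$.

An element $g\in H$ acts on $\g$ through the pair $(\mathrm{diag}(1,\nu(g)^{-1}),g)$. This embeds $H^0$ in $G$, with Lie algebra $\R\epsilon\oplus\h$, where $\epsilon$ acts on $W$ as the identity. The group $N$ has Lie algebra $(e\otimes W)\oplus\R e_0$, and
\[\chi(\exp(e\otimes w+te_0))=e^{i\langle\omega,w\rangle}.\]
As $NH^0$ is the identity component of a parabolic subgroup, $G=NH^0K$.

\section{The Cartan decomposition}\label{sec:cartan}

\subsection{The long root $\sl_2$}
Set
\[u=e-if,\qquad r=r_0(i),\qquad e_\ell=\tfrac i4\,u\otimes r,\qquad f_\ell=\tfrac i4\,\overline u\otimes\overline r,\qquad h_\ell=[e_\ell,f_\ell].\]
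These are the elements used in \cite{pollack} to specify the distinguished $\SU(2)$ and the basis $x,y$. Let $\g_k$ be the $k$-eigenspace of $\ad h_\ell$ on $\g_\C$. Put $T=iJ_2\in\sl_2(\C)$, so that $Tu=u$ and $T\overline u=-\overline u$.

\begin{proposition}\label{prop:cartan}
The elements $e_\ell,h_\ell,f_\ell$ form an $\sl_2$-triple, and:
\begin{enumerate}
\item $\k=\g_{-2}\oplus\g_0\oplus\g_2$ and $\p=\g_{-1}\oplus\g_1$, with $\g_2=\C e_\ell$ and $\g_{-2}=\C f_\ell$;
\item $2h_\ell=T+T'$, where $T'\in i\h$ satisfies $T'r=3r$ and $T'\overline r=-3\overline r$;
\item $w_0$ lies in $K$ and interchanges $e_\ell$ and $f_\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $J^0\subset J$ be the trace zero subspace. Identify $W$ with $\Sym^3V_2\oplus(V_2\otimes J^0)$ by
\[(a,\,b_01+b',\,c_01+c',\,d)\longleftrightarrow(ae^3+3b_0e^2f+3c_0ef^2+df^3)+(e\otimes b'-f\otimes c').\]
Then $r=u^3$. Let $\rho$ be the resulting representation of $\SL_2$ on $W$. By \eqref{eq:unit}, $d\rho(e_0)=n_L^\vee(1)$ and $d\rho(f_0)=n_L(1)$, so $d\rho$ takes values in $\h$. Hence $\gamma\in\SL_2(\C)$ acts on $\g_\C$ by the automorphism $(\gamma,\rho(\gamma))$. Since $\rho(J_2)=J_W$, the element $J_2$ acts as $\Theta$.

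Consider the real elements
\[E_+=e\otimes e^3,\qquad E_-=-f\otimes f^3,\qquad h=\tfrac12(\epsilon+d\rho(\epsilon)).\]
For $\xi=(a,b,c,d)$ we have $d\rho(\epsilon)\xi=(3a,b,-c,-3d)$, and \eqref{eq:Psi} gives
\[\langle\xi,\Psi_{e^3,f^3}\xi\rangle=\partial_a\partial_dq+2ad=6ad-2(b,c)=-\langle\xi,d\rho(\epsilon)\xi\rangle.\]
Thus $\Psi_{e^3,f^3}=-d\rho(\epsilon)$. As $ef=-\epsilon$ in $\sl_2$, we get $[E_+,E_-]=h$.

The eigenvalues of $\ad h$ are $2,1,0,-1$ on the four summands of $e\otimes W$, and $1,0,-1,-2$ on those of $f\otimes W$. On the even part they lie in $\{0,\pm1\}$, by \eqref{eq:KT}. So $E_+,h,E_-$ is an $\sl_2$-triple, and $E_\pm$ spans the $\pm2$ eigenspace.

Choose $\kappa\in\C$ with $\kappa^4=i/4$. Define $\gamma\in\SL_2(\C)$ by $\gamma e=\kappa u$ and $\gamma f=(2i\kappa)^{-1}\overline u$. Then $\gamma E_+=e_\ell$, $\gamma E_-=f_\ell$ and $\gamma\epsilon\gamma^{-1}=T$. Hence $e_\ell,h_\ell,f_\ell$ is an $\sl_2$-triple, and (2) holds with $T'=d\rho(T)$. Moreover $J_2=\exp(-\pi iT/2)$, so $\Theta=(-1)^{\ad h_\ell}$. Together with the list of eigenvalues, this proves (1).

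The real triple defines a homomorphism $\SL_2(\R)\to G$ sending $-1$ to $(-1)^{\ad h}$. By the same list, this element agrees with $w_0$ on the odd part, which generates $\g$. So $w_0\in G$. Finally, $w_0$ interchanges $u\otimes r$ and $\overline u\otimes\overline r$. It therefore negates $h_\ell$ and commutes with $\Theta$, which proves (3).
\end{proof}

By (1), the span $\s$ of the triple is an ideal of $\k$. It acts on $\C^2=\C x\oplus\C y$ and on $\Vm_n=\Sym^{2n}(\C^2)$ by $e_\ell=x\partial_y$ and $f_\ell=y\partial_x$. The connected group $K$ acts on $\Vm_n$ through $K\to\Aut(\s)=\SL_2(\C)/\{\pm1\}$.

\subsection{The Schmid operator}
For $X\in\g_\C$, write $XF$ for the right derivative of $F$, extended complex linearly in $X$. Proposition \ref{prop:cartan} gives an isomorphism of $\s$-modules
\[\C^2\otimes\g_1\simeq\p,\qquad x\otimes X\mapsto X,\quad y\otimes X\mapsto[f_\ell,X].\]
By definition, $\cD_nF$ is the derivative of $F$ along $\p$, viewed in $\Vm_n\otimes\p^\vee$, followed by the contraction $\Vm_n\otimes(\C^2)^\vee\to\Sym^{2n-1}(\C^2)$. In this contraction the basis dual to $x,y$ acts as $\partial_x,\partial_y$. So the value of $\cD_nF$ on $X\in\g_1$ is $X\partial_xF+[f_\ell,X]\partial_yF$, and $\cD_nF=0$ means that
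\begin{equation}\label{eq:S+}
XF_v+[f_\ell,X]F_{v-1}=0\qquad(X\in\g_1,\ -n<v\leq n).
\end{equation}
The maps $\ad f_\ell:\g_1\to\g_{-1}$ and $\ad e_\ell:\g_{-1}\to\g_1$ are mutually inverse. The same system can therefore be written
\begin{equation}\label{eq:S-}
XF_v+[e_\ell,X]F_{v+1}=0\qquad(X\in\g_{-1},\ -n\leq v<n).
\end{equation}

\begin{lemma}\label{lem:even}
An equivariant function is killed by $\cD_n$ if and only if \eqref{eq:S+} and \eqref{eq:S-} hold at the points of $H^0$ for even $X$.
\end{lemma}

\begin{proof}
The function $\cD_nF$ transforms under $N$ on the left and $K$ on the right, so it vanishes if it vanishes on $H^0$. Since $h_\ell$ is even, $\g_1$ is the sum of its even and odd parts. If $X\in\g_1$ is odd, then $[f_\ell,X]$ is even, and \eqref{eq:S+} for $X$ is \eqref{eq:S-} for $[f_\ell,X]$.
\end{proof}

\section{The differential equations}\label{sec:diffeq}
In this section $F$ is an equivariant function, and we prove Theorem \ref{thm:CR}.

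\subsection{Consequences of equivariance}
For $Y\in\k$ one has $YF=-Y\cdot F$. In particular $h_\ell F_v=-2vF_v$, and
\begin{equation}\label{eq:ef}
f_\ell F_{v-1}=-(n-v+1)F_v,\qquad e_\ell F_{v+1}=-(n+v+1)F_v.
\end{equation}
An element $Y\in\g_0$ preserves the lines $\g_{\pm2}$ and commutes with $h_\ell$. It thus acts on $e_\ell$ and $f_\ell$ by opposite scalars $\mu(Y)$ and $-\mu(Y)$. Then $Y-\frac12\mu(Y)h_\ell$ centralizes $\s$, so $YF_v=-\mu(Y)vF_v$. We have $\mu(T)=1$ and $\mu(T')=3$. If $Y$ is odd, then $[Y,e_\ell]$ is even, which forces $\mu(Y)=0$. Hence
\begin{equation}\label{eq:g0}
TF_v=-vF_v,\qquad T'F_v=-3vF_v,\qquad YF=0\ \text{ for odd }Y\in\g_0.
\end{equation}
Left equivariance gives, for $g\in H^0$ and $w\in W_\C$,
\begin{equation}\label{eq:N}
(e_0F)(g)=0,\qquad((e\otimes w)F)(g)=i\langle\omega,gw\rangle F(g).
\end{equation}

\subsection{The cone}
Put $\h_k=\h_\C\cap\g_k$. Then $\h_\C=\h_{-1}\oplus\h_0\oplus\h_1$, and $\h_{-1}$ is the complex conjugate of $\h_1$. Put
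\[A=\epsilon-\tfrac13T',\qquad\a=\C A\oplus\h_1,\]
so that $Ar=0$ and $A\overline r=2\overline r$. We view the elements of $\a$ as left-invariant complex vector fields on $H^0$.

\begin{lemma}\label{lem:cone}
The map $\pi(g)=gr$ is a surjective submersion $H^0\to\cC$. At every point, $\pi_*$ maps $\a$ onto the tangent vectors of type $(0,1)$, and $\overline\a$ onto those of type $(1,0)$. There are smooth functions $\phi_v$ on $\cC$ satisfying \eqref{eq:phi}.
\end{lemma}

\begin{proof}
By \eqref{eq:j}, $H^0$ acts on $\cC$ and is transitive on $\cC/\C^\times$. It contains the positive scalars and the circle $\exp(i\theta T')$, $\theta\in\R$, which multiplies $r$ by $e^{3i\theta}$. So it is transitive on $\cC$, and the orbit map $\pi$ is a surjective submersion.

If $l$ is a linear form on $W_\C$, then $X(l\circ\pi)(g)=l(gXr)$. Thus $\pi_*X$ has type $(0,1)$ when $Xr=0$. By conjugation it has type $(1,0)$ when $X\overline r=0$, and so it vanishes when both hold. For $X\in\h_1$ we have $[X,e_\ell]\in\g_3=0$, that is, $Xr=0$. Hence $\pi_*\a$ has type $(0,1)$ and $\pi_*\overline\a$ has type $(1,0)$. Now $\a+\overline\a$ contains $\epsilon$, $T'$ and $\h_{\pm1}$, while for $Y\in\h_0$ the element $Y-\frac13\mu(Y)T'$ kills both $r$ and $\overline r$. So $\pi_*(\a+\overline\a)$ is the whole complexified tangent space. The second assertion follows.

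Suppose $g\in H^0$ fixes $r$. Then it fixes $\overline r$, and $\nu(g)=1$ because $\langle r,\overline r\rangle=-8i\neq0$. So $g$ fixes $e_\ell$, $f_\ell$ and $h_\ell$. It therefore commutes with $\Theta=(-1)^{\ad h_\ell}$, lies in $K$, and acts trivially on $\Vm_n$. Consequently $\nu^{-n-1}F_v$ descends to a smooth function $\phi_v$ on $\cC$. Integrating $T'F_v=-3vF_v$ along the circle gives the homogeneity in \eqref{eq:phi}.
\end{proof}

\subsection{The Cauchy--Riemann equations}
We regard $\phi_v$ and $\alpha$ also as functions on $H^0$, through $\pi$. Since $\omega$ is real, $\overline\alpha(g)=\langle\omega,g\overline r\rangle$. Therefore
\begin{equation}\label{eq:Xalpha}
(X\alpha)(g)=\langle\omega,gXr\rangle,\qquad(X\overline\alpha)(g)=\langle\omega,gX\overline r\rangle\qquad(X\in\C\epsilon\oplus\h_\C).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:CR}]
The matrix $R=\epsilon+T-2ie_0\in\sl_2(\C)$ satisfies $Ru=0$ and $R\overline u=2u$. So the even part of $\g_1$ is $\C R\oplus\h_1$, and that of $\g_{-1}$ is $\C\overline R\oplus\h_{-1}$. We evaluate the equations of Lemma \ref{lem:even} using $u+\overline u=2e$.

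For $X\in\h_1$,
\[[f_\ell,X]=-\tfrac i4\,\overline u\otimes X\overline r=-\tfrac i2\,e\otimes X\overline r+\tfrac i4\,u\otimes X\overline r.\]
The last term is odd, and it lies in $\g_0$ because $Tu=u$ and $T'X\overline r=-X\overline r$. It kills $F$ by \eqref{eq:g0}. Since $X\nu=0$, equations \eqref{eq:N} and \eqref{eq:Xalpha} give
\begin{equation}\label{eq:X}
XF_v+[f_\ell,X]F_{v-1}=\nu^{n+1}\bigl(X\phi_v+\tfrac12(X\overline\alpha)\phi_{v-1}\bigr).
\end{equation}

For $R$ we have
\[[f_\ell,R]=-\tfrac i2\,u\otimes\overline r=-i\,e\otimes\overline r+2f_\ell.\]
Using \eqref{eq:ef}--\eqref{eq:N} and then $\epsilon\nu=2\nu$, we find
\begin{equation}\label{eq:R}
\begin{aligned}
RF_v+[f_\ell,R]F_{v-1}&=(\epsilon-v)F_v+\overline\alpha F_{v-1}-2(n-v+1)F_v\\
&=\nu^{n+1}\bigl((\epsilon+v)\phi_v+\overline\alpha\phi_{v-1}\bigr)\\
&=\nu^{n+1}\bigl(A\phi_v+\tfrac12(A\overline\alpha)\phi_{v-1}\bigr).
\end{aligned}
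\end{equation}

By \eqref{eq:X} and \eqref{eq:R}, the equations \eqref{eq:S+} for even $X$ say exactly that the $1$-form $2\,d\phi_v+\phi_{v-1}d\overline\alpha$ vanishes on $\a$. By Lemma \ref{lem:cone}, this means that its $(0,1)$-part on $\cC$ is zero. That is the first half of \eqref{eq:CR}.

The second half is symmetric. For $X\in\h_{-1}$ and $\overline R=\epsilon-T+2ie_0$ one has
\[[e_\ell,X]=-\tfrac i2\,e\otimes Xr+\tfrac i4\,\overline u\otimes Xr,\qquad[e_\ell,\overline R]=-i\,e\otimes r+2e_\ell.\]
The left side of \eqref{eq:S-} is accordingly $\nu^{n+1}$ times
\[X\phi_v+\tfrac12(X\alpha)\phi_{v+1},\qquad\text{respectively}\qquad(\epsilon-v)\phi_v+\alpha\phi_{v+1}=\overline A\phi_v+\tfrac12(\overline A\alpha)\phi_{v+1}.\]
These all vanish if and only if the $(1,0)$-part of $2\,d\phi_v+\phi_{v+1}d\alpha$ is zero.
\end{proof}

\section{Solution to the equations}\label{sec:solve}
Let $\Wh$ be a generalized Whittaker function, and let $\phi_v$ be the functions attached to it by Theorem \ref{thm:CR}.

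\subsection{Nontrivial characters}
We use the following standard facts \cite[\S\S3.7, 3.71, 7.23]{watson}. The solutions of $\varphi''+s^{-1}\varphi'=\varphi$ on $s>0$ are spanned by $I_0$ and $K_0$. As $s\to\infty$, $I_0$ grows exponentially and $K_0$ decays. As $s\to0$, $K_0(s)\to\infty$. Finally, $K_{-v}=K_v$ and $(s^{-v}K_v)'=-s^{-v}K_{v+1}$.

For $z\in\C^\times$ and $v\in\Z$ put
\[k_v(z)=(|z|/z)^vK_v(|z|)=\overline z^{\,v}\,|z|^{-v}K_v(|z|).\]
Then $k_v(\overline z)=\overline{k_v(z)}=k_{-v}(z)$. Since $2\partial_z|z|=\overline z/|z|$, differentiating and then conjugating gives
\begin{equation}\label{eq:k}
2\partial_zk_v=-k_{v+1},\qquad2\partial_{\overline z}k_v=-k_{v-1}.
\end{equation}

\begin{proposition}\label{prop:nontriv}
Suppose that $\chi$ is nontrivial and $\Wh$ has moderate growth. If $p_\chi$ has a zero in $\cH_J$, then all $\phi_v$ vanish. Otherwise $\phi_v=Ck_v(\alpha)$, for a constant $C$ independent of $v$.
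\end{proposition}

\begin{proof}
The elements $Z^\#$ span $J$, by the last identity in \eqref{eq:unit}, so $p_\chi$ is a nonzero polynomial. The set $U=\{Z\in\cH_J:p_\chi(Z)\neq0\}$ is then the complement of a proper analytic subset of a domain, and so is connected and dense. The map
\[\lambda r_0(Z)\mapsto(\alpha,Z)=(\lambda p_\chi(Z),Z)\]
identifies the dense open set $\cC'=\{\alpha\neq0\}$ of $\cC$ biholomorphically with $\C^\times\times U$. We work in these coordinates.

As $n\geq1$, both halves of \eqref{eq:CR} apply to $v=0$. They give
\[2\,d\phi_0=-\phi_1\,d\alpha-\phi_{-1}\,d\overline\alpha.\]
So $\phi_0$ is independent of $Z$, and by \eqref{eq:phi} it equals $\varphi(|\alpha|)$ for a smooth function $\varphi$. Equations \eqref{eq:CR} also give
\begin{equation}\label{eq:ladder}
\phi_{v+1}=-2\partial_\alpha\phi_v\quad(v<n),\qquad\phi_{v-1}=-2\partial_{\overline\alpha}\phi_v\quad(v>-n).
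\end{equation}
In particular $4\partial_{\overline\alpha}\partial_\alpha\phi_0=\phi_0$. This says $\varphi''+s^{-1}\varphi'=\varphi$, so $\varphi=CK_0+C'I_0$.

Take $g\in H^0$ with $\alpha(gr)\neq0$. For a positive scalar $t\in H^0$ we have
\[\Wh_0(tg)=t^{2n+2}\nu(g)^{n+1}\varphi(t|\alpha(gr)|).\]
Moderate growth bounds this by a power of $t$ as $t\to\infty$, so $C'=0$. Comparing \eqref{eq:ladder} with \eqref{eq:k} now gives $\phi_v=Ck_v(\alpha)$ on $\cC'$ for every $v$.

If $p_\chi$ has no zero in $\cH_J$, then $\cC'=\cC$ and we are done. If $p_\chi(Z_0)=0$ with $Z_0\in\cH_J$, approach $r_0(Z_0)$ from within $\cC'$. Then $K_0(|\alpha|)\to\infty$ while $\phi_0$ stays bounded. Hence $C=0$, and every $\phi_v$ vanishes by density.
\end{proof}

\subsection{The constant term}

\begin{proposition}\label{prop:const}
Suppose that $\chi$ is trivial. Then $\phi_0$ is a constant $\beta$, and $\phi_v=0$ for $0<|v|<n$. Moreover
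\[\phi_n(\lambda r_0(Z))=\lambda^{-n}\psi_+(Z),\qquad\phi_{-n}(\lambda r_0(Z))=\overline\lambda^{\,-n}\psi_-(Z),\]
with $\psi_+$ holomorphic and $\psi_-$ antiholomorphic on $\cH_J$.
\end{proposition}

\begin{proof}
Here $\alpha=0$, so \eqref{eq:CR} says that $\phi_v$ is holomorphic for $v>-n$ and antiholomorphic for $v<n$. For $|v|<n$ it is therefore constant, and by \eqref{eq:phi} the constant is zero unless $v=0$. Put $\psi_\pm(Z)=\phi_{\pm n}(r_0(Z))$. The two formulas hold for $|\lambda|=1$ by \eqref{eq:phi}, and then for all $\lambda\in\C^\times$ by the identity theorem.
\end{proof}

\subsection{Existence}
Theorem \ref{thm:main} does not require a converse, but Theorem \ref{thm:CR} gives one with no further differentiation.

\begin{proposition}
Each family $(\phi_v)$ described in Propositions \ref{prop:nontriv} and \ref{prop:const} comes from an equivariant function killed by $\cD_n$.
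\end{proposition}

\begin{proof}
These families have the homogeneity in \eqref{eq:phi} and satisfy \eqref{eq:CR}; for $k_v(\alpha)$ this is \eqref{eq:k} and the chain rule. Define $F$ on $H^0$ by \eqref{eq:phi}. It is right equivariant under the stabilizer of $r$ and under the circle $\exp(i\theta T')$.

These two groups generate the compact group $NH^0\cap K=H^0\cap K$. Indeed, an element of that group has similitude $1$, so it fixes $T$. It then preserves the $1$-eigenspace $\C e_\ell$ of $\ad T$ in $\s$, and so multiplies $r$ by a scalar of absolute value $1$. Hence $F$ extends to an equivariant function on $G=NH^0K$, and Theorem \ref{thm:CR} applies.
\end{proof}

\section{Final formula}\label{sec:final}
It remains to return from the cone to the two components of $H^\pm$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\Wh_v(g)=\nu(g)^n|\nu(g)|\,\Phi_v(g)$ for $g\in H^\pm$. Thus $\Phi_v(g)=\phi_v(gr)$ when $g\in H^0$. Since $w_0\in K$ interchanges $e_\ell$ and $f_\ell$, it acts on $\Vm_n$ by $x\mapsto iy$, $y\mapsto ix$. Hence $\Wh_v(gw_0)=(-1)^n\Wh_{-v}(g)$. As $\nu(w_0)=-1$ and $w_0r=\overline r$, we obtain
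\begin{equation}\label{eq:w0}
\Phi_v(gw_0)=\Phi_{-v}(g),\qquad gw_0r=\overline{gr}\qquad(g\in H^\pm).
\end{equation}

Suppose $\chi$ is nontrivial. Part (1a) follows from Proposition \ref{prop:nontriv} and $G=NH^0K$. In case (1b), the proposition gives $\Phi_v(g)=Ck_v(\langle\omega,gr\rangle)$ on $H^0$. By \eqref{eq:w0} and $k_v(\overline z)=k_{-v}(z)$, the same formula holds on $H^0w_0$. Since $\langle\omega,gr\rangle=j(g,i)p_\chi(g\cdot i)$, this is the formula claimed.

Suppose $\chi$ is trivial, and put $\Phi=\Phi_n$. Proposition \ref{prop:const} and \eqref{eq:w0} give the expression for $\Wh$ in part (2). Let $g\in H^0$ and $Z=g\cdot i$. By \eqref{eq:w0}, $gw_0\cdot i=\overline Z$ and $j(gw_0,i)=\overline{j(g,i)}$. Therefore
\[j(g,i)^n\Phi(g)=\psi_+(Z),\qquad j(gw_0,i)^n\Phi(gw_0)=\psi_-(Z).\]
So $j(\cdot,i)^n\Phi$ descends to $\cH_J^\pm$. It is holomorphic on $\cH_J$, and antiholomorphic on $\cH_J^-$ in the sense of Remark \ref{rmk:conv}.
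\end{proof}

\end{document}
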